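\documentclass[11pt]{article}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}

\title{\textbf{Stability of Noncommutative Uncertainty Principles}}
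\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Keywords:} Uncertainty principle, stability, subfactor, planar algebra, biprojection, Q-system, Kac algebra.

\noindent\textbf{2020 MSC:} 46L37, 43A30, 94A17.

\begin{abstract}
Jiang, Liu and Wu proved the Hirschman-Beckner and Donoho-Stark uncertainty principles for subfactors, and identified the minimizing 2-boxes as the bi-shifts of biprojections. We determine the near minimizers among $n$-boxes of an irreducible subfactor, with constants depending only on $n$. Near minimizers can be almost orthogonal to all minimizers, but they are always close to explicit elements which we call compressed shifts. We add to the entropic inequality two remainder terms, whose leading coefficients are optimal. We also classify exactly the elements whose product of supports is within a fixed factor of the minimum. In particular, when the index $\delta^2$ is large, a nonzero 2-box which is not a bi-shift of a biprojection satisfies $\Su(x)\Su(\F(x))\geq\delta^2+\delta$. For Kac algebras and finite groups, near minimizers are close to minimizers, uniformly in the dimension.
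\end{abstract}

\section{Introduction}

On a finite abelian group, a function and its Fourier transform cannot both be concentrated. Donoho and Stark \cite{DS} measured concentration by supports, and Hirschman \cite{Hir} measured it by entropy. For both measurements the extremal functions are the characters of subgroups, moved to cosets \cite{DS,OzPr}.

Jiang, Liu and Wu \cite{JLW} proved both principles for the $n$-box spaces of a subfactor planar algebra. For 2-boxes they showed that the two principles have the same minimizers, the bi-shifts of biprojections. For general $n$ they left the description of the minimizers as a question. The theory has since been extended to unimodular Kac algebras \cite{LW1}, R\'enyi entropies \cite{LW2}, the extremizers of Young's inequality \cite{JLW2} and inclusions of $C^*$-algebras \cite{BGPS}; see \cite{QFA} for a survey and open problems. Huang, Liu and Wu \cite{HLW} proved smooth versions of the inequalities and posed the inverse problem, which asks how close a near minimizer of the entropic inequality must be to a bi-shift of a biprojection.

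More is known for groups. Near extremizers of the Young and Hausdorff-Young inequalities were studied in \cite{Fou,ET,CC}, and the support inequality was refined in \cite{Tao,Mes,GGI,FHX}. The arguments there rely on translations, which are not available for subfactors.

We solve the inverse problem, for all $n$. The statement one would like best is that a near minimizer is close to a minimizer, uniformly over all subfactors. This holds for Kac algebras, but we show that it fails in general. The correct uniform statement allows each string to be enlarged slightly, after which the element is close to a Bisch-Jones diagram \cite{BJ}. The need for such an enlargement is familiar from the theorem of Gowers and Hatami on approximate representations \cite{GH}, and is called flexible stability in \cite{BL}.

Our proof has a global part and a local part, as in the work of Bianchi and Egnell on the Sobolev inequality \cite{BE}. The global part turns an approximate biprojection into an exact Q-system by a quadratically convergent iteration. Correcting a multiplication by iteration is an old idea \cite{Joh}. The closest result we know is Kitaev's dimension-free theorem on approximate $C^*$-algebras \cite{Kit}. He outlines such an iteration, but proceeds differently for lack of a suitable diagonal. Here the cups and caps play that role. For the rigidity of exact separable algebras in a fixed category, see \cite{AGP}.

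In Section 2 we state the results, and in Section 3 we fix notation and study compressed shifts. Section 4 contains the analytic inequalities. Section 5 treats approximate biprojections, and Section 6 gives the structure of near minimizers. The main theorems are proved in Section 7. Section 8 discusses their optimality, and Section 9 applies them to Kac algebras and groups.

\section{Overview}

Let $\mathscr{P}$ be an irreducible subfactor planar algebra of index $\delta^2>1$, with unnormalized trace $\tr$ and Fourier transform $\F$, the rotation by one click. Fix $n\geq2$. For an $n$-box $x$, let $\Su(x)$ be the trace of its range projection, and let $H(|x|^2)=-\tr(|x|^2\log|x|^2)$. For $\|x\|_2=1$ put
$$D(x)=\sum_{k=0}^{n-1}H(|\F^k(x)|^2)-n\log\delta,\qquad \Pi(x)=\delta^{-n}\prod_{k=0}^{n-1}\Su(\F^k(x)),$$
and extend $D$ and $\Pi$ to nonzero $x$ by invariance under scaling. Main Theorems 1 and 3 of \cite{JLW}, together with Jensen's inequality, say that
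\begin{equation}\label{known}
0\leq D(x)\leq\log\Pi(x).
\end{equation}
Main Theorem 2 of \cite{JLW} says that, for $n=2$, each of the equalities $D(x)=0$ and $\Pi(x)=1$ holds precisely for the bi-shifts of biprojections.

By Popa's theorem \cite{Pop95}, $\mathscr{P}$ is generated by an irreducible $\mathcal N$-$\mathcal M$ bimodule $X$ of dimension $d(X)=\delta$, where $\mathcal N$ and $\mathcal M$ are II$_1$ factors. We fix such an $X$, and write relative tensor products by juxtaposition. For $i\in\mathbb{Z}/2n$ let $X_i=X$ if $i$ is odd and $X_i=\overline X$ if $i$ is even. An $n$-box is then an element of $\Hom(1,X_1X_2\cdots X_{2n})$. The opposite shading is obtained by exchanging $X$ and $\overline X$.

\begin{definition}\label{shift}
Let $\mathcal K$ be a II$_1$ factor. For $i\in\mathbb{Z}/2n$, let $Y_i$ be an irreducible bimodule with right algebra $\mathcal K$, and let $v_i:X_i\to Y_i\overline Y_{i+1}$ be an isometry. Let
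$$\omega\in\Hom(1,Y_1\overline Y_2\,Y_2\overline Y_3\cdots Y_{2n}\overline Y_1)$$
be the unit vector given by the $2n$ disjoint arcs joining $\overline Y_i$ to $Y_i$. The nonzero multiples of
$$b=(v_1^*\otimes\cdots\otimes v_{2n}^*)\,\omega$$
are called \emph{compressed $n$-shifts}, with \emph{defect}
$$\kappa=\log\Big(\delta^{-n}\prod_{i=1}^{2n}d(Y_i)\Big)\geq0.$$
If $\kappa=0$, that is, if every $v_i$ is unitary, they are called \emph{$n$-shifts}.
\end{definition}

The constants $\e_n>0$ and $C_n\geq1$ in the next three theorems depend only on $n$. Distances are taken in the 2-norm.

\begin{main}\label{main1}
Suppose $\|x\|_2=1$ and $D(x)\leq\e_n$. Then there is a compressed $n$-shift $b$ with defect $\kappa\leq1/(2C_n)$, and with $t=\dist(x,\mathbb{C}b)\leq e^{-C_n}$, such that
$$\sum_{k=0}^{n-1}H(|\F^k(x)|^2)\ \geq\ n\log\delta+\kappa+t^2\log\frac1{t^2}-C_n(\kappa^2+t^2).$$
In particular $D(x)\geq\frac12(\kappa+t^2\log t^{-2})$.
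\end{main}

For supports the conclusion is exact.

\begin{main}\label{main2}
If $x\neq0$ and $\prod_{k=0}^{n-1}\Su(\F^k(x))\leq(1+\e_n)\delta^n$, then $x$ is a compressed $n$-shift with defect $\kappa=\log\Pi(x)$. Conversely, a compressed $n$-shift with defect $\kappa<1/2$ has $\Pi=e^\kappa$.
\end{main}

To compare $x$ with true minimizers, let $t(x)$ be the distance from a unit vector $x$ to the set of $n$-shifts. Let $\gamma$ be the least dimension of an irreducible summand of $X\overline XX$, so that $1\leq\gamma\leq\delta$.

\begin{main}\label{main3}
Let $x$ be an $n$-box with $\|x\|_2=1$.
\begin{itemize}
\item[(1)] $D(x)=0$ if and only if $\Pi(x)=1$, if and only if $x$ is an $n$-shift. In particular, the 2-shifts are the bi-shifts of biprojections.
\item[(2)] For every $\theta<1$ there is $\e=\e(n,\theta)>0$ such that $D(x)\leq\min\{\e,\theta\gamma/\delta\}$ implies $t(x)\leq e^{-C_n}$ and
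$$D(x)\geq t(x)^2\log t(x)^{-2}-C_nt(x)^2.$$
Consequently there is $c_n>0$, depending only on $n$, such that every $x$ satisfies
$$D(x)\geq c_n\min\Big\{t(x)^2\log\frac{e}{t(x)},\ \frac\gamma\delta\Big\}.$$
\item[(3)] If $x$ is not an $n$-shift, then $\Pi(x)\geq1+\min\{\e_n,\gamma/\delta\}$. In particular, if $\delta\geq1/\e_n$, then
$$\prod_{k=0}^{n-1}\Su(\F^k(x))\geq\delta^n+\delta^{n-1}.$$
\end{itemize}
\end{main}

Part (1) describes the minimizers asked for at the end of \cite[Section 7]{JLW}. Part (2) answers the inverse problem of \cite{HLW}.

The coefficients of $\kappa$ and of $t^2\log t^{-2}$ in Main Theorem \ref{main1} are optimal, already for $n=2$. The term $\gamma/\delta$ in Main Theorem \ref{main3} cannot be removed. Indeed, for large $\delta$ there are 2-boxes with $\Su(x)\Su(\F(x))=(\delta+1)^2$ which are almost orthogonal to every bi-shift of a biprojection. So the gap $\delta$ in (3) is optimal up to a factor tending to $2$. It is attained exactly in every unitary near-group category of type $G+|G|$, but the existence of these for arbitrarily large $G$ is conjectural. We do not determine the best value of $\e_n$.

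\section{Preliminaries}

\subsection{Boxes and cuts}
All bimodules are bifinite bimodules over II$_1$ factors. We use standard solutions of the conjugate equations \cite{LR}. Thus diagrams are invariant under spherical isotopy, $\tr(1_U)=d(U)$, and $d(U)\geq1$ for $U\neq0$. We write $\cap_U:\overline UU\to1$ for the cap, and $c_U=d(U)^{-1/2}\cap_U$ for the normalized cap, which is a coisometry.

A \emph{box} with legs $U_1,\dots,U_m$ is an element of $\Hom(1,U_1\cdots U_m)$, considered together with its rotations. A \emph{cut} divides the legs into two arcs. Bending one arc down turns the box into a morphism $f$, which has singular values, norms $\|f\|_p$, a support $\Su(f)$ and an entropy $h(f)=H(|f|^2)$, all with respect to $\tr$. These do not depend on which arc is bent. The inner product $\langle f,g\rangle=\tr(g^*f)$ does not depend on the cut. If $U$ is irreducible, then Schur's lemma gives
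\begin{equation}\label{schur}
f^*f=\frac{\|f\|_2^2}{d(U)}\,1_U\qquad\text{for every } f:U\to W.
\end{equation}

For an $n$-box $x$, let $x[i,\ell]$ be the morphism with target $X_i\cdots X_{i+\ell-1}$ obtained from $x$, and put $x[k]=x[k,n]$. Up to order, $x[1],\dots,x[n]$ have the same singular values as $x,\F(x),\dots,\F^{n-1}(x)$. \emph{Region $i$} is the region between the legs $X_{i-1}$ and $X_i$. An operator on consecutive legs acts on the Hilbert space of boxes.

For a box $f$, let $\tn f$ be the maximum of its operator norms over all cuts with at least one leg on each side.

\begin{lemma}\label{glue}
Join two boxes $f$ and $g$ along one or more consecutive legs, so that each keeps a free leg. The resulting box has $\tn{\cdot}$-norm at most $\tn f\,\tn g$.
\end{lemma}
\begin{proof}
Fix a cut. If all free legs of one box, say $g$, lie on one side, we may take that side as the source. The morphism is then $f'(1\otimes g'\otimes1)$, where $f'$ and $g'$ are cuts of $f$ and $g$. Otherwise both boxes have free legs on both sides, and the morphism is $(f'\otimes1)(1\otimes g')$, with $f$ denoting the box on the left. In each case $f'$ and $g'$ have legs on both sides.
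\end{proof}

\subsection{The coproduct and Q-systems}
Put $A=X\overline X$ and $M=1\otimes\cap_X\otimes1:AA\to A$. The coproduct of $a,b\in\End(A)$ is $a*b=M(a\otimes b)M^*$, and similarly for the other shading. We use the following facts from \cite[Sections 3 and 4]{JLW}. The map $\F$ is unitary, and it exchanges product and coproduct up to the order of the factors. We have $\F(a)^*=\F^{-1}(a^*)$ and $\overline a=\F^2(a)$. The coproduct of positive elements is positive. Finally,
\begin{gather}
1*a=a*1=\delta^{-1}\tr(a)1,\qquad \tr(a*b)=\delta^{-1}\tr(a)\tr(b),\notag\\
\|\F^{\pm1}(a)\|_\infty\leq\delta^{-1}\|a\|_1,\qquad \|a*b\|_\infty,\ \|b*a\|_\infty\leq\delta^{-1}\|a\|_1\|b\|_\infty.\label{young}
\end{gather}

We also need the fact that connected Q-systems split \cite{Lon,CHJP}.

\begin{proposition}\label{split}
Let $P$ be an $\mathcal N$-$\mathcal N$ bimodule with $\dim\Hom(1,P)=1$. Let $\nu:PP\to P$ be an associative unital multiplication with $\nu\nu^*=1$ and $\nu^*\nu=(\nu\otimes1)(1\otimes\nu^*)$. Then there are a II$_1$ factor $\mathcal K$, an irreducible $\mathcal N$-$\mathcal K$ bimodule $Y$, and a unitary $P\cong Y\overline Y$ which carries $\nu$ to $1\otimes c_Y\otimes1$.
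\end{proposition}

\subsection{Compressed shifts}
Keep the notation of Definition \ref{shift}, and put $d_i=d(Y_i)$ and $V=v_1\otimes\cdots\otimes v_{2n}$. Let $E_i$ be the projection $c_{Y_i}^*c_{Y_i}$, acting on the two strings which border region $i$. The $E_i$ commute with one another. For an $n$-box $y$ put
$$y_k^\perp=(1-p)\,y[k]\,(1-q),$$
where $p$ and $q$ are the range and source projections of $b[k]$.

\begin{lemma}\label{basic}
Let $b=V^*\omega$ have defect $\kappa<1/2$.
\begin{itemize}
\item[(1)] $\Su(b[k])=d_kd_{k+n}$, and the nonzero singular values of $\sqrt{d_kd_{k+n}}\,b[k]$ lie in $[1-2\kappa,1]$. In particular $\Pi(b)=e^\kappa$.
\item[(2)] If $\kappa>0$, then $e^\kappa\geq1+\gamma/\delta$.
\item[(3)] If $\langle y,b\rangle=0$, then $\sum_{k=1}^n\|y_k^\perp\|_2^2\geq(1-4n\kappa)\|y\|_2^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\kappa_i=1-\delta/(d_id_{i+1})\geq0$. The product of the numbers $1-\kappa_i$ over the odd $i$ is $e^{-\kappa}$, and so is the product over the even $i$. Hence $\kappa_i\leq\kappa$, $\sum_i\kappa_i\leq2\kappa$, and $d_id_{i+1}\leq e^\kappa\delta<2\delta$.

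(1) Let $\iota$ be the isometry on $Y_k\overline Y_{k+n}$ which inserts normalized cups in regions $k+1,\dots,k+n-1$. Put $s=(v_k^*\otimes\cdots\otimes v_{k+n-1}^*)\iota$. For $k\leq l<k+n$, the operator $\iota^*(1-v_lv_l^*)\iota$ is a normalized trace or partial trace of $1-v_lv_l^*$. It equals the scalar $\kappa_l$, because $Y_k$ and $Y_{k+n}$ are irreducible. The projections $v_lv_l^*$ commute, so
$$1-2\kappa\leq s^*s\leq1.$$
The other $n$ legs give a morphism $\tilde s$ on $Y_k\overline Y_{k+n}$ with the same bounds, and $b[k]=(d_kd_{k+n})^{-1/2}s\tilde s^*$.

(2) Choose an odd $i$ with $\kappa_i>0$. Apply the computation in (1) to $v_i$ and its conjugate. It gives an injective morphism $Y_i\overline Y_i\to X\overline X$. By Frobenius reciprocity $\overline Y_{i+1}\subset\overline Y_iX$, so $Y_i\overline Y_{i+1}\subset X\overline XX$. The complement of $v_i(X)$ therefore has dimension at least $\gamma$, and $e^\kappa\geq d_id_{i+1}/\delta\geq1+\gamma/\delta$.

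(3) Put $L_k=E_{k+1}\cdots E_{k+n-1}$. By (1), $\|p-ss^*\|_\infty\leq2\kappa$ and $\|q-\tilde s\tilde s^*\|_\infty\leq2\kappa$. Hence $\|y_k^\perp\|_2^2$ is within $4\kappa\|y\|_2^2$ of
$$\langle(1-ss^*)y[k](1-\tilde s\tilde s^*),\,y[k]\rangle=\langle(1-L_k)(1-L_{k+n})Vy,\,Vy\rangle .$$

Now fix $i$, and cap off $Vy$ in all regions except $i$ and $i+1$. The result is an endomorphism of $Y_i\overline Y_{i+1}$ of the form $v_i\xi$, with $\xi:Y_i\overline Y_{i+1}\to X_i$. Since $d_id_{i+1}<2\delta$, the summand $X_i$ has multiplicity one, so $\xi\in\mathbb{C}v_i^*$. The trace of $v_i\xi$ is a multiple of $\langle Vy,\omega\rangle=\langle y,b\rangle=0$. Thus $\xi=0$, that is,
$$\prod_{l\neq i,i+1}E_l\,Vy=0 .$$
Consider a joint eigenspace of the $E_l$ in which $Vy$ has a nonzero component. The set $\{l:E_l=0\}$ is not contained in any $\{i,i+1\}$. So it contains some $l$ and $l+m$ with $2\leq m\leq n$. For $k=l+1$ we get $L_k=L_{k+n}=0$ on this eigenspace. Therefore $\sum_{k=1}^n(1-L_k)(1-L_{k+n})\geq1$ on it, and (3) follows.
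\end{proof}

\begin{notation}
When a statement has a small parameter, $o(1)$ denotes a quantity bounded in absolute value by a function of that parameter and of $n$ alone, which tends to $0$ with the parameter. For positive numbers, $a\lesssim b$ means $a\leq(1+o(1))b$, and $a\approx b$ means $a=(1+o(1))b$. The constants $C$, and those in $O(\cdot)$, depend at most on $n$ unless we say otherwise.
\end{notation}

\section{Inequalities}

The first lemma is the endpoint Hausdorff-Young inequality of \cite[Section 7]{JLW}. We include a proof in our notation.

\begin{lemma}\label{HY}
For $1\leq\ell\leq2n-1$ we have $\|x[i,\ell]\|_\infty\leq\delta^{-1}\|x[i\pm1,\ell]\|_1$.
\end{lemma}
\begin{proof}
By symmetry we take the plus sign. By the singular value decomposition we may assume $x[i+1,\ell]=ss'^*$, where $s$ and $s'$ are isometries from an irreducible $W$. In the cut $[i,\ell]$, the leg $X_{i+\ell}$ is the only outer leg of $s$ in the source, and $X_i$ is the only outer leg of $s'^*$ in the target. So $x[i,\ell]=(f'\otimes1)(1\otimes f)$, where $f$ is a cut of $s$ with source $\overline X_{i+\ell}$, and $f'$ is a cut of $s'^*$ with target $X_i$. By (\ref{schur}), both have operator norm $\sqrt{d(W)/\delta}$. Finally $\|ss'^*\|_1=d(W)$.
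\end{proof}

Next we pass from entropy to approximate supports. The analytic function below is the one used in \cite{OzPr,JLW} for the case of equality.

\begin{lemma}\label{flat}
Let $\|x\|_2=1$ and $\theta=h(x[i,\ell])+h(x[i+1,\ell])-2\log\delta$. Then $\theta\geq0$. As $\theta\to0$, there are projections $p$ and $p'$ on the targets of these two cuts with
$$\|x-px\|_2=o(1),\qquad\|x-p'x\|_2=o(1),\qquad \tr(p)\tr(p')\lesssim\delta^2 .$$
\end{lemma}
\begin{proof}
Write $x=\sum_j\lambda_jw_j=\sum_k\mu_kw'_k$ for the singular value decompositions in the two cuts. Here $\lambda_j,\mu_k>0$, and $w_j,w_k'$ are partial isometries in the respective cuts. Put $\pi_j=\lambda_j^2\|w_j\|_1$ and $\pi_k'=\mu_k^2\|w'_k\|_1$. These are probability vectors. Put $u_{jk}=\log(\delta\lambda_j\mu_k)$ and
$$f(z)=\sum_{j,k}\lambda_j\mu_k\,e^{zu_{jk}}\langle w_j,w'_k\rangle .$$
Then $f(0)=1$ and $f'(0)=-\theta/2$. By the Cauchy-Schwarz inequality, $|f|\leq1$ on the imaginary axis. By Lemma \ref{HY},
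$$f(1+\mathrm is)=\sum_{j,k}\pi_j\pi_k'K_{jk}e^{\mathrm isu_{jk}}\qquad\text{with } |K_{jk}|\leq1 .$$
On the strip $0\leq\sigma\leq1$, consider the bounded harmonic function
$$\phi(\sigma+\mathrm is)=\sum_{j,k}\pi_j\pi'_k\Big(\sigma-\frac{\sinh\sigma u_{jk}}{\sinh u_{jk}}\re(K_{jk}e^{\mathrm isu_{jk}})\Big),$$
where the quotient means $\sigma$ if $u_{jk}=0$. It vanishes for $\sigma=0$ and equals $1-\re f$ for $\sigma=1$. By the maximum principle, $1-\re f\geq\phi$ on the strip. Take $s=0$, divide by $\sigma$, and let $\sigma\to0$. We obtain
$$\frac\theta2\geq\sum_{j,k}\pi_j\pi_k'\Big(1-\frac{u_{jk}}{\sinh u_{jk}}\Big)\geq0 .$$

Put $\eta=\theta^{1/4}$. The pairs with $|u_{jk}|>\eta$ have total mass $O(\sqrt\theta)$. So for some $k_0$ the set $J=\{j:|u_{jk_0}|\leq\eta\}$ has mass $1-O(\sqrt\theta)$. Put $J'=\{k:|\log(\mu_k/\mu_{k_0})|\leq2\eta\}$. If $j\in J$ and $k\notin J'$, then $|u_{jk}|>\eta$. Hence $J'$ also has mass $1-O(\sqrt\theta)$. Let $p$ and $p'$ be the range projections of $\sum_{J}w_j$ and $\sum_{J'}w'_k$. Then $\tr(p)\leq e^{2\eta}\delta^2\mu_{k_0}^2$ and $\tr(p')\leq e^{4\eta}\mu_{k_0}^{-2}$.
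\end{proof}

\begin{proposition}\label{short}
Let $\|x\|_2=1$. As $D(x)\to0$, there are projections $p_i\in\End(X_iX_{i+1})$, for $i\in\mathbb{Z}/2n$, with $\|x-p_ix\|_2=o(1)$ and $\tr(p_i)\tr(p_{i+1})\lesssim\delta^2$.
\end{proposition}
\begin{proof}
Put $\rho_{i,\ell}=x[i,\ell]x[i,\ell]^*$ and $h_{i,\ell}=h(x[i,\ell])$. These densities are partial traces of one another. Let $2\leq\ell\leq2n-2$. Consider the states on $\End(X_i\cdots X_{i+\ell})$ with densities $\rho_{i,\ell+1}$ and $\delta^{-1}1\otimes\rho_{i+1,\ell}$. Their relative entropy is $\log\delta+h_{i+1,\ell}-h_{i,\ell+1}$. Their restrictions to $\End(X_i\cdots X_{i+\ell-1})$ have relative entropy $\log\delta+h_{i+1,\ell-1}-h_{i,\ell}$. Relative entropy decreases under restriction \cite{OP}, so we have strong subadditivity:
$$h_{i,\ell}+h_{i+1,\ell}\geq h_{i,\ell+1}+h_{i+1,\ell-1}.$$
Thus $\Sigma_\ell=\sum_{i=1}^{2n}h_{i,\ell}$ is concave in $\ell$. Also $\Sigma_\ell=\Sigma_{2n-\ell}$, so $\Sigma_2\leq\Sigma_n=2n\log\delta+2D(x)$.

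The numbers $h_{i,2}+h_{i+1,2}-2\log\delta$ are therefore nonnegative with sum at most $4D(x)$. Apply Lemma \ref{flat} to each of them. This gives two projections on each $X_iX_{i+1}$, and we keep the one of smaller trace.
\end{proof}

The last lemma of this section is in the spirit of the Brezis-Lieb lemma \cite{BrL}. The perturbation $y$ need not be small in operator norm.

\begin{lemma}\label{expand}
Let $b,y$ lie in a finite dimensional $C^*$-algebra with a faithful trace. Suppose $\|b\|_2=1$, $\langle y,b\rangle=0$ and $0<t=\|y\|_2\leq1/2$. Put $r=\Su(b)$, and suppose that the nonzero singular values of $\sqrt r\,b$ lie in $[1-\eta,1+\eta]$, where $\eta\leq1/2$. Let $p,q$ be the range and source projections of $b$, and put $y^\perp=(1-p)y(1-q)$ and $s=\|y-y^\perp\|_2$. Then
$$h(b+y)\geq\log r+h(y)-s^2\log t^{-2}-C(t^2+\eta^2).$$
\end{lemma}
\begin{proof}
Dividing the trace by $r$ and multiplying $b$ and $y$ by $\sqrt r$, we may assume $r=1$. Let $b=u|b|$ be the polar decomposition, so that $\|b-u\|_2\leq\eta$. Put $y'=y-y^\perp=py+(1-p)yq$. Then $\Su(y')\leq2$, so $\|y'\|_1\leq\sqrt2\,t$.

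For $a>0$ define
$$G_a(f)=\tr\big((|f|-a)_+^2\big)=\min_{\|z\|_\infty\leq a}\|f-z\|_2^2 .$$
The minimum is attained by truncating the singular values of $f$ at $a$. For $\lambda\geq0$ we have
$$\int_0^\infty\big((\lambda-a)_+^2-\lambda^21_{a<1}\big)\frac{da}{a}=\lambda^2\log\lambda-\frac32\lambda^2.$$
Since $\|b+y\|_2^2=\|b\|_2^2+\|y\|_2^2$, it follows that
$$h(b)+h(y)-h(b+y)=2\int_0^\infty\Gamma_a\frac{da}a,\qquad\Gamma_a=G_a(b+y)-G_a(b)-G_a(y).$$

Suppose $a\leq1/2$. Test $G_a(b+y)$ with $z=au+z'$, where $z'$ is the truncation of $y^\perp$. Since $\langle b-au,y'\rangle=a\langle b-u,y\rangle$, we get
$$\Gamma_a\leq2a\eta t+Q_a,\qquad Q_a=s^2+G_a(y^\perp)-G_a(y).$$
Compressing a minimizer for $y$ shows $G_a(y^\perp)\leq G_a(y)$, so $Q_a\leq s^2$. On the other hand, the function
$$\|f\|_2^2-G_a(f)=\max_{\|z\|_\infty\leq a}\big(2\re\langle f,z\rangle-\|z\|_2^2\big)$$
is $2a$-Lipschitz for the 1-norm. Hence $Q_a\leq2a\|y'\|_1\leq3at$. Using the second bound for $a<t$ and the first for $a\geq t$, we find
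$$\int_0^{1/2}\Gamma_a\frac{da}a\leq\eta t+3t^2+s^2\log t^{-1}.$$

Suppose $1/2\leq a\leq3$. Test with the truncation $z$ of $b$. The element $b-z$ is within $2\eta$ of $(1-a)_+b$ in the 2-norm, so $\Gamma_a\leq t^2+4\eta t$.

Suppose $a\geq3$. Then $\|b\|_\infty\leq a/2$, so $G_a(b+y)\leq G_{a/2}(y)$. Hence
$$\int_3^\infty\Gamma_a\frac{da}a\leq\int_{3/2}^3G_a(y)\frac{da}a\leq t^2 .$$

Finally, Jensen's inequality gives $h(b)\geq-\log\tr(|b|^4)$, and $\tr(|b|^4)=1+\tr((|b|^2-q)^2)\leq1+9\eta^2$. Adding these estimates proves the lemma.
\end{proof}

\section{Approximate Biprojections}

Let $P$ be a nonzero projection in $\End(A)$ with $\overline P=P$. We also write $P$ for its range, which inherits the self-duality of $A=X\overline X$. A \emph{vertex} is a morphism $\mu:PP\to P$ which, as a box with three legs, is invariant under rotation and under the reflection given by the adjoint. Thus $\mu^*$ is obtained from $\mu$ by bending either input up. Every planar trivalent graph can then be evaluated using $\mu$. The value depends only on the isotopy class of the graph, and the adjoint reflects the graph. Put
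$$z=\mu\mu^*,\qquad K=(\mu\otimes1)(1\otimes\mu^*)=K^*,\qquad\alpha=\mu^*\mu-K .$$
Here $\mu^*\mu$ and $K$ are the two trees with four legs, which are exchanged by rotation. Up to sign, the associator $\beta=\mu(\mu\otimes1)-\mu(1\otimes\mu)$ is another cut of $\alpha$. Define
$$\e(\mu)=\max\{\|z-1\|_\infty,\tn\alpha\}.$$

\begin{theorem}\label{newton}
There are absolute constants $c,C>0$ with the following property. If $\e(\mu)\leq c$, then there is a vertex $\nu$ with $\e(\nu)=0$ and $\|\nu-\mu\|_\infty\leq C\e(\mu)$. This $\nu$ satisfies the hypotheses of Proposition \ref{split}.
\end{theorem}
\begin{proof}
Write $\e=\e(\mu)\leq1/2$, so that $\tn\mu\leq2$. All error terms are measured in $\tn\cdot$ and estimated by Lemma \ref{glue}. Let $\Delta=\mu K$ be the triangle with three legs, and put
$$\mu'=z^{-1/2}\,\Delta\,(z^{-1/2}\otimes z^{-1/2}).$$
The triangle is invariant under rotation and reflection, and $\overline z=z=z^*$. So $\mu'$ is a vertex. Since $\Delta=z\mu-\mu\alpha$, we have $\Delta=\mu+O(\e)$ and $\mu'=\mu+O(\e)$. We claim that $\e(\mu')=O(\e^2)$.

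Expand to first order in $\Delta-\mu$ and $z-1$. This gives
$$\Delta^*z^{-1}\Delta=\Delta^*\mu+\mu^*\Delta-\mu^*z\mu+O(\e^2).$$
On the other hand, there is the exact identity
$$\alpha^2=\mu^*z\mu-\mu^*\Delta-\Delta^*\mu+K^2 .$$
Therefore $\Delta^*z^{-1}\Delta=K^2+O(\e^2)$. The graph $K^2$ is a square with four legs, so it is invariant under rotation. The tree $\mu'^*\mu'$ is $\Delta^*z^{-1}\Delta$ with $z^{-1/2}$ on each of its four legs. Hence it differs from its rotation by $O(\e^2)$.

In the same way,
\begin{align*}
\Delta(z^{-1}\otimes z^{-1})\Delta^*&=z+2\mu K\mu^*-\mu(z\otimes1)\mu^*-\mu(1\otimes z)\mu^*+O(\e^2)\\
&=z-\beta\beta^*+O(\e^2)=z+O(\e^2).
\end{align*}
So $\mu'\mu'^*=1+O(\e^2)$, and the claim is proved.

For small $c$, the iterates of $\mu\mapsto\mu'$ converge to a vertex $\nu$ with $\e(\nu)=0$ and $\nu=\mu+O(\e)$. It is associative, it satisfies the Frobenius relation, and $\nu\nu^*=1$. Let $\cup:1\to PP$ be the cup. Associativity gives
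$$\nu(\nu\cup\otimes1)=\nu(1\otimes\nu)(\cup\otimes1)=\nu\nu^*=1,$$
and similarly on the other side. So $\nu\cup$ is a unit. Finally $\dim\Hom(1,P)\leq\dim\Hom(1,A)=1$.
\end{proof}

The next lemma turns a large singular value into an approximate factorization of a string.

\begin{lemma}\label{factor}
Let $U$ and $Y$ be irreducible, and let $0\leq\e<1$. Suppose $f:W\to\overline YU$ satisfies $\|f\|_2\leq1$ and $\|f\|_\infty^2\geq(1-\e)d(Y)/d(U)$. Then there are an irreducible $Z$ and an isometry $v:U\to YZ$ such that
$$d(U)\leq d(Y)d(Z)\leq\frac{d(U)}{1-\e},\qquad\|(c_Y\otimes1)(1\otimes v)f\|_2^2\geq1-\e .$$
\end{lemma}
\begin{proof}
Let $s:Z\to\overline YU$ be an isometry from an irreducible $Z$ into the top eigenspace of $ff^*$. Then $\|f\|_\infty^2d(Z)=\|s^*f\|_2^2\leq1$, which gives the upper bound for $d(Z)$. Write $s^*=(\cap_Y\otimes1)(1\otimes v')$ with $v':U\to YZ$. By (\ref{schur}), $v=\sqrt{d(U)/d(Z)}\,v'$ is an isometry, which gives the lower bound. Moreover,
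$$\|(c_Y\otimes1)(1\otimes v)f\|_2^2=\frac{d(U)}{d(Y)d(Z)}\|s^*f\|_2^2=\frac{d(U)}{d(Y)}\|f\|_\infty^2 .\qedhere$$
\end{proof}

\begin{proposition}\label{bipro}
Let $g\in\End(A)$ satisfy $g\geq0$, $\F(g)\geq0$ and $\tr(\F(g))=\delta$. Put $m=\tr(g)$ and $\tr(g^2)=(1-\e)m$. As $\e\to0$, there are irreducible $Y$ and $Z$, an isometry $v:X\to YZ$, and a projection $w\in\End(Z\overline X)$ of trace $d(Y)$, such that
$$d(Y)^2\approx m,\qquad d(Y)d(Z)\approx\delta,\qquad \tr\big((1_Y\otimes w)(v\otimes1)g(v^*\otimes1)\big)\approx m .$$
\end{proposition}
\begin{proof}
\emph{Step 1: estimates in operator norm.} Put $\hat g=(\delta/m)\F(g)$ and $\hat m=\delta^2/m$. By (\ref{young}), $0\leq g\leq1$ and $0\leq\hat g\leq1$. Also $\tr(\hat g)=\hat m$ and $\tr(\hat g^2)=(1-\e)\hat m$. The Fourier transform of $(\delta/m)g*g-g$ is $(m/\delta)(\hat g^2-\hat g)$, whose 1-norm is $\e\delta$. Thus
\begin{equation}\label{conv}
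\|(\delta/m)\,g*g-g\|_\infty\leq\e .
\end{equation}
Put $k=(\delta/\hat m)\hat g*\hat g=(\delta/m)\F(g^2)$. Then $0\leq k\leq1$ and $\tr(k)=\hat m$. Since $g-g^3\leq2(g-g^2)$, we have
$$\tr(k\hat g)=(\delta/m)^2\tr(g^3)\geq(1-2\e)\hat m .$$
It follows that $\|k(1-\hat g)\|_1\leq\|k^{1/2}\|_2\|k^{1/2}(1-\hat g)\|_2\leq\sqrt{2\e}\,\hat m$. The same bound holds for $(1-k)\hat g$. So $\|k-\hat g\|_1\leq2\sqrt{2\e}\,\hat m$, and (\ref{young}) gives $\|g^2-g\|_\infty\leq2\sqrt{2\e}$.

Let $P$ be the spectral projection of $g$ for $[1/2,1]$, and put $m'=\tr(P)$. Both $g$ and $\F(g)$ are self-adjoint, so $\overline g=g$ and $\overline P=P$. From $|P-g|\leq2(g-g^2)$ we get $\|P-g\|_\infty=o(1)$ and $\|P-g\|_1\leq2\e m$. In particular $m'\approx m$. By (\ref{young}) and (\ref{conv}),
\begin{equation}\label{PP}
\eta:=\|(\delta/m')\,P*P-P\|_\infty=o(1).
\end{equation}

\emph{Step 2: a Q-system.} Put
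$$\mu=\sqrt{\delta/m'}\,PM(P\otimes P),\qquad T=\sqrt{\delta/m'}\,(1-P)M(P\otimes P).$$
Then $\mu$ is a vertex, and $\|\mu\mu^*-P\|_\infty\leq\eta$. The squared operator norms of the three cuts of $T$ are the norms of
$$\frac\delta{m'}(1-P)(P*P)(1-P),\qquad\frac\delta{m'}P\big((1-P)*P\big)P,\qquad\frac\delta{m'}P\big(P*(1-P)\big)P .$$
Since $1*P=P*1=(m'/\delta)1$, all three are at most $\eta$. So $\tn T^2\leq\eta$.

The two trees with four legs made from $M$ are equal. Split the middle edge of each into $P$ and $1-P$. This expresses $\alpha$ as a difference of two trees whose vertices are rotations of $T$ or $T^*$. By Lemma \ref{glue}, $\tn\alpha\leq2\eta$.

Theorem \ref{newton} gives a Q-system $\nu$ on $P$ with $\|\nu-\mu\|_\infty=o(1)$. Proposition \ref{split} gives an irreducible $Y$ and an isometry $j:Y\overline Y\to X\overline X$ with $jj^*=P$ and $\nu(j\otimes j)=j(1\otimes c_Y\otimes1)$. In particular $d(Y)^2=m'$.

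\emph{Step 3: the factorization.} Bend the input $Y$ of $j$ up and its output $\overline X$ down. This gives $J\in\End(\overline YX)$ with $\|J\|_2^2=m'$. The product $J^2$ is a cut of $M(j\otimes j)(1\otimes\cap_Y^*\otimes1)$. Therefore
$$\langle J^2,J\rangle=\sqrt{m'd(Y)/\delta}\;\tr(\mu\nu^*)=(1+o(1))\,m'\sqrt{m'd(Y)/\delta}.$$
As $|\langle J^2,J\rangle|\leq m'\|J\|_\infty$, the unit vector $f=J/\sqrt{m'}$ satisfies $\|f\|_\infty^2\gtrsim d(Y)/\delta$.

Lemma \ref{factor} gives $v:X\to YZ$ with $d(Y)d(Z)\approx\delta$, such that $(1\otimes v)f$ is within $o(1)$ of an element fixed by $c_Y^*c_Y\otimes1$. Bending back, we find $j':\overline Y\to Z\overline X$ with
$$\|(v\otimes1)j-1_Y\otimes j'\|_2^2=o(1)\,m .$$
Let $w$ be the range projection of $j'$. It has trace $d(Y)$, because $Y$ is irreducible. We obtain $\tr((1\otimes w)(v\otimes1)P(v^*\otimes1))\approx m$. Since $\|P-g\|_1\leq2\e m$, we may replace $P$ by $g$.
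\end{proof}

\section{Near Minimizers}

\begin{theorem}\label{structure}
Let $x$ be an $n$-box with $\|x\|_2=1$. Let $p_i\in\End(X_iX_{i+1})$ be projections of trace $r_i$ such that, for all $i\in\mathbb{Z}/2n$,
$$\|x-p_ix\|_2\leq\e,\qquad r_ir_{i+1}\leq(1+\e)\delta^2 .$$
As $\e\to0$, there is a compressed $n$-shift $b$ with $\kappa=o(1)$ and $\dist(x,\mathbb{C}b)=o(1)$.
\end{theorem}

For $n=2$, the hypothesis says that $x$ and $\F(x)$ have approximate supports whose product is nearly minimal.

\begin{proof}
\emph{Step 1: an approximate biprojection.} The partial traces of $p_i$ are scalars. Hence $\tr(p_ip_{i+1})=r_ir_{i+1}/\delta\lesssim\delta$, where the trace is taken on $X_iX_{i+1}X_{i+2}$.

Put $x^\circ=p_1p_2x$. Then $\|x^\circ[1,3]\|_1\leq\|p_1p_2\|_2\lesssim\sqrt\delta$. By Lemma \ref{HY}, $\|x^\circ[0,3]\|_\infty\lesssim\delta^{-1/2}$. Put $T=p_0p_1p_0\in\End(X_0X_1X_2)$. Since $\|Tx^\circ-x\|_2=o(1)$, we have
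$$1\approx\|Tx^\circ\|_2\leq\|T\|_2\,\|x^\circ[0,3]\|_\infty .$$
Therefore
\begin{equation}\label{T}
\delta\lesssim\tr(T^2)\leq\tr(T)=r_0r_1/\delta .
\end{equation}
So $r_0r_1\approx\delta^2$. The same argument at the other positions gives $r_ir_{i+1}\approx\delta^2$ for all $i$.

Draw $\tr(T^2)=\tr(p_0p_1p_0p_1)$ on the sphere. The two copies of $p_1$ are joined along both of their $X_2$ strings, and they form the 2-box $G_1=p_1*\overline p_1$. The two copies of $p_0$ are joined along their $X_0$ strings, and they form $G_0=\overline p_0*p_0$. The four $X_1$ strings join $G_0$ to $G_1$. By the Cauchy-Schwarz inequality, $\tr(T^2)\leq\|G_0\|_2\|G_1\|_2$.

Now $0\leq G_0\leq r_0/\delta$ and $\tr(G_0)=r_0^2/\delta$, so $\|G_0\|_2^2\leq r_0^3/\delta^2$. By (\ref{T}), $\|G_1\|_2^2\gtrsim\delta^4/r_0^3\approx r_1^3/\delta^2$. Put
$$g=(\delta/r_1)\,p_1*\overline p_1 .$$
Then $0\leq g\leq1$, $\tr(g)=r_1$ and $\tr(g^2)\approx r_1$. Moreover $\F(g)$ is $\delta/r_1$ times the product of $\F(p_1)$ and its adjoint. So it is positive and has trace $\delta$.

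Apply Proposition \ref{bipro}. We obtain $v_1:X_1\to Y_1\overline Y_2$ and $w$, with $d_1^2\approx r_1$ and $d_1d_2\approx\delta$. Here and below $d_i=d(Y_i)$.

\emph{Step 2: the second leg.} Let $f$ be the unit box $r_1^{-1/2}(v_1\otimes1)p_1$, cut so that its target is $\overline Y_2X_2$. Then $\rho=ff^*$ is the partial trace over $Y_1$ of $r_1^{-1}(v_1\otimes1)p_1(v_1^*\otimes1)$. The partial trace over $Y_1$ of $(v_1\otimes1)g(v_1^*\otimes1)$ is therefore
$$\delta\,(1\otimes\cap_X\otimes1)(\rho\otimes\overline p_1)(1\otimes\cap_X^*\otimes1)\ \leq\ r_1\|\rho\|_\infty1 .$$
Pairing with $w$ gives $r_1\lesssim d_1r_1\|\rho\|_\infty$. Thus $\|f\|_\infty^2\gtrsim1/d_1\approx d_2/\delta$. Lemma \ref{factor} gives $v_2:X_2\to Y_2\overline Y_3$ with $d_2d_3\approx\delta$ and
$$\|(1-E_2)(v_1\otimes v_2)p_1\|_2=o(1)\sqrt{r_1}.$$
By Lemma \ref{HY}, $\|(p_2x)[1,2]\|_\infty\leq\sqrt{r_2}/\delta\approx r_1^{-1/2}$. Also $x$ is within $o(1)$ of $p_1p_2x$. We conclude that $\|(1-E_2)(v_1\otimes v_2\otimes1)x\|_2=o(1)$.

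\emph{Step 3: going around the boundary.} Let $2\leq i\leq2n-2$. Suppose that $v_1,\dots,v_i$ have been constructed, with $d_ld_{l+1}\approx\delta$ for $l\leq i$. Put $V_i=v_1\otimes\cdots\otimes v_i\otimes1$, and suppose that $\|(1-E_l)V_ix\|_2=o(1)$ for $2\leq l\leq i$. Note that $d_l^2\approx r_l$ for $l\leq i+1$, since this holds for $l=1$ and $r_lr_{l+1}\approx\delta^2$.

Use the cut with target $Y_i\overline Y_{i+1}X_{i+1}$. In this cut the arc in region $i$ is a through string. So $E_iV_ix=d_i^{-1/2}1_{Y_i}\otimes f$, where $f$ has target $\overline Y_{i+1}X_{i+1}$ and $\|f\|_2\leq1$. In the same cut, $\|V_ip_ix\|_1\leq\sqrt{r_i}$. Hence
$$1\approx|\langle E_iV_ix,V_ip_ix\rangle|\leq d_i^{-1/2}\|f\|_\infty\sqrt{r_i},$$
and $\|f\|_\infty^2\gtrsim d_i/r_i\approx d_{i+1}/\delta$. Lemma \ref{factor} gives $v_{i+1}:X_{i+1}\to Y_{i+1}\overline Y_{i+2}$ with $d_{i+1}d_{i+2}\approx\delta$ and $\|E_{i+1}E_iV_{i+1}x\|_2\approx1$. So the assumptions hold with $i+1$ in place of $i$.

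\emph{Step 4: the last leg.} Apply the normalized caps to $V_{2n-1}x$ in regions $2,\dots,2n-1$. The result can be read as a morphism $\xi:Y_{2n}\overline Y_1\to X_{2n}$, and $\|\xi\|_2\approx1$. By (\ref{schur}), $v_{2n}=\sqrt\delta\,\xi^*/\|\xi\|_2$ is an isometry. Let $b=V^*\omega$. Since $d_{2n}d_1\approx\sqrt{r_{2n}r_1}\approx\delta$, we have $\kappa=o(1)$ and
$$\langle x,b\rangle=\langle Vx,\omega\rangle=\frac{\tr(v_{2n}\xi)}{\sqrt{d_1d_{2n}}}=\|\xi\|_2\sqrt{\frac\delta{d_1d_{2n}}}\approx1 .$$
As $\|b\|_2\leq1$, this proves the theorem.
\end{proof}

Together with Proposition \ref{short}, this gives the following.

\begin{corollary}\label{global}
Let $\|x\|_2=1$. As $D(x)\to0$, there is a compressed $n$-shift $b$ with $\kappa=o(1)$ and $\dist(x,\mathbb{C}b)=o(1)$.
\end{corollary}

\section{Sharpened Uncertainty Principles}

It remains to study a neighborhood of a compressed shift. In this section $\|b\|_2=1$ and $r_k=\Su(b[k])$. By Lemma \ref{basic}, if $\kappa\leq1/10$, then the nonzero singular values of $\sqrt{r_k}\,b[k]$ lie in $[1-3\kappa,1+3\kappa]$. Also $\prod_{k=1}^nr_k=e^\kappa\delta^n$ and $r_kr_{k+1}\leq e^{2\kappa}\delta^2$.

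\begin{theorem}\label{localH}
Let $b$ be a compressed $n$-shift with defect $\kappa\leq1/10$. If $\|x\|_2=1$ and $t=\dist(x,\mathbb{C}b)\leq1/3$, then
$$D(x)\geq\kappa+t^2\log t^{-2}-C(\kappa^2+t^2).$$
\end{theorem}
\begin{proof}
By continuity we may assume $t>0$. Rescale $x$ to $b+y$, where $\langle y,b\rangle=0$ and $\|y\|_2=\tau=t/\sqrt{1-t^2}\leq1/2$. Every nonzero $n$-box $f$ satisfies
$$\sum_{k=1}^nh(f[k])=\|f\|_2^2\big(n\log\delta+D(f)-n\log\|f\|_2^2\big).$$
By (\ref{known}), $D(y)\geq0$. Hence $\sum_kh(y[k])\geq n\tau^2(\log\delta+\log\tau^{-2})$. By Lemma \ref{basic}(3),
$$\sum_{k=1}^n\|y[k]-y_k^\perp\|_2^2\leq(n-1+4n\kappa)\tau^2 .$$
Apply Lemma \ref{expand} to each of the $n$ cuts, and add the results. We get
$$\sum_{k=1}^nh((b+y)[k])\geq(1+\tau^2)n\log\delta+\kappa+(1-4n\kappa)\tau^2\log\tau^{-2}-C(\kappa^2+\tau^2).$$
The left side is at most $(1+\tau^2)(n\log\delta+D(x))$. Also $\kappa\tau^2\log\tau^{-2}\leq\kappa\tau\leq\kappa^2+\tau^2$. Therefore
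$$(1+\tau^2)D(x)\geq\kappa+\tau^2\log\tau^{-2}-C(\kappa^2+\tau^2).$$
Dividing by $1+\tau^2$ and replacing $\tau$ by $t$ only changes $C$.
\end{proof}

\begin{theorem}\label{localS}
There is $\e>0$, depending only on $n$, with the following property. Let $b$ be a compressed $n$-shift with defect $\kappa\leq\e$. If $\|x\|_2=1$, $\dist(x,\mathbb{C}b)\leq\e$ and $\Pi(x)\leq1+\e$, then $x\in\mathbb{C}b$.
\end{theorem}
\begin{proof}
Rescale $x$ to $b+y$, where $\langle y,b\rangle=0$ and $\tau=\|y\|_2=o(1)$. Let $p,q$ be the range and source projections of $b[k]$, and let $R$ be the range projection of $x[k]$. Then
$$\tau^2\geq\|(1-R)b[k]\|_2^2\geq(1-3\kappa)^2\,\frac{r_k-\Su(x[k])}{r_k}.$$
So $\Su(x[k])\gtrsim r_k$ for every $k$. Since $\Pi(x)\leq1+\e$, it follows that $\Su(x[k])\approx r_k$. In particular $\Su(y[k])\leq3r_k$ for small $\e$. By Lemma \ref{HY},
$$\|y[k]\|_\infty\leq\delta^{-1}\sqrt{3r_{k+1}}\;\tau=O(\tau r_k^{-1/2}).$$
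Thus $a=p\,x[k]\,q$ is invertible as a map from the range of $q$ to the range of $p$, and $\|a^{-1}\|_\infty\leq2\sqrt{r_k}$. Consider the Schur complement
$$\sigma=y_k^\perp-(1-p)\,y[k]\,a^{-1}\,y[k]\,(1-q).$$
It has $\Su(\sigma)=\Su(x[k])-r_k=o(1)r_k$ and $\|\sigma\|_\infty=O(\tau r_k^{-1/2})$. Hence $\|\sigma\|_2=o(1)\tau$. The term subtracted from $y_k^\perp$ has 2-norm $O(\tau^2)$. So $\|y_k^\perp\|_2=o(1)\tau$ for every $k$. For small $\e$, Lemma \ref{basic}(3) forces $\tau=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Take $C_n\geq5$ to be at least the constant of Theorem \ref{localH}. By Corollary \ref{global}, if $\e_n$ is small enough, there is $b$ with $\kappa\leq1/(2C_n)$ and $t\leq e^{-C_n}$. Theorem \ref{localH} gives the inequality. The last assertion holds because $C_n\kappa^2\leq\kappa/2$ and $C_nt^2\leq\frac12t^2\log t^{-2}$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
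By (\ref{known}), $D(x)\leq\e_n$. After decreasing $\e_n$, Corollary \ref{global} and Theorem \ref{localS} show that $x$ is a compressed $n$-shift with $\kappa<1/2$. The rest is Lemma \ref{basic}(1).
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
(1) An $n$-shift has $\Pi=1$, and $\Pi=1$ implies $D=0$. If $D(x)=0$, then $\kappa=t=0$ in Main Theorem \ref{main1}. The statement for $n=2$ follows from \cite[Main Theorem 2]{JLW}.

(2) Take $b$ from Main Theorem \ref{main1}, so that $\kappa\leq2\e$ and $D(x)\geq\kappa(1-C_n\kappa)$. Suppose $\kappa>0$. Lemma \ref{basic}(2) gives $\gamma/\delta\leq e^\kappa-1\leq\kappa(1+\kappa)$. Thus
$$D(x)\geq\frac{1-2C_n\e}{1+2\e}\cdot\frac\gamma\delta>\theta\,\frac\gamma\delta$$
for small $\e$, which is a contradiction. So $\kappa=0$ and $t(x)\leq t$. The function $t^2\log t^{-2}-C_nt^2$ is increasing on $[0,e^{-C_n}]$, and the first assertion follows. For the second, take $\theta=1/2$, and note that the minimum on the right is at most $1$.

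(3) If $\Pi(x)\leq1+\e_n$, then $\Pi(x)=e^\kappa$ with $0<\kappa<1/2$. Now apply Lemma \ref{basic}(2).
\end{proof}

\begin{remark}
For a unit $n$-shift $x$, each $x[k]$ is $r_k^{-1/2}$ times a partial isometry, and $r_kr_{k+1}=\delta^2$. So $\|x[k\pm1]\|_\infty=\|x[k]\|_1/\delta$. Thus every minimizer is an extremal $n$-partial isometry in the sense of \cite[Section 7]{JLW}, as was asked there.
\end{remark}

\section{Optimality}

In this section $n=2$. By Theorem \ref{localS}, two compressed shifts with small defects are either proportional or a fixed angle apart. So the element $b$ in Main Theorem \ref{main1} is unique up to a scalar when $D(x)$ is small, and the examples below cannot be avoided by another choice of $b$.

\begin{example}
Let $e_1$ be the Jones projection of any $\mathscr{P}$, and put
$$x=\sqrt{1-t^2}\,e_1+t\,(1-e_1)/\sqrt{\delta^2-1}.$$
With constants depending on $\delta$, we have $H(|x|^2)=t^2\log t^{-2}+O(t^2)$ as $t\to0$. The element $\F(x)$ is a unit vector close to $\delta^{-1}1$, where the entropy is smooth and maximal. So $H(|\F(x)|^2)=2\log\delta+O(t^2)$, and
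$$D(x)=t^2\log t^{-2}+O(t^2).$$
Hence the coefficient of $t^2\log t^{-2}$ is optimal for every $\mathscr{P}$. For the group $\mathbb{Z}/2$ one finds $D(x)=t^2\log t^{-2}-t^2+O(t^4)$, so the term $-C_2t^2$ is needed.
\end{example}

\begin{example}
Let $Y$ be the bimodule of a subfactor with Temperley-Lieb standard invariant and large index $\delta+1$ \cite{Pop93}. Then $Y\overline Y=1\oplus X$, where $X$ is irreducible and self-conjugate of dimension $\delta$. Let $\mathscr{P}$ be generated by $X$. Taking all four $Y_i$ equal to $Y$, we get a unit compressed 2-shift $b$ with
$$\Su(b)=\Su(\F(b))=\delta+1,\qquad D(b)\leq\kappa=2\log(1+1/\delta).$$
So the coefficient of $\kappa$ in Main Theorem \ref{main1} is optimal.

The algebra $\End(XX)$ has three minimal projections, of traces $1$, $\delta$ and $\delta^2-\delta-1$. If $\Su(x)\Su(\F(x))=\delta^2$, then either one of the two supports is $1$, or both are $\delta$. In the second case $x$ is a multiple of the projection of trace $\delta$. Then $\tr(x)\neq0$, so $e_1\F(x)\neq0$, and $\Su(\F(x))\neq\delta$. Hence the bi-shifts of biprojections are the multiples of $e_1$ and of $1$. Both $\|b\|_\infty$ and $\|\F(b)\|_\infty$ are $O(\delta^{-1/2})$, so
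$$t(b)=1-O(1/\delta),\qquad\text{while}\qquad D(b)\leq2/\delta .$$
Thus no estimate for $t(x)$ in terms of $D(x)$ can be independent of the index. Here $\gamma=1$. So the threshold in Main Theorem \ref{main3}(2) and the gap in Main Theorem \ref{main3}(3) are optimal up to a factor tending to $2$.
\end{example}

\begin{example}
A near-group category of type $G+|G|$ has as simple objects the elements of a finite group $G$ and one further object $X$, with $XX\cong\bigoplus_{g\in G}g\oplus|G|X$. Suppose that it is unitary, and realize it by bimodules \cite{HY}. Then $\delta^2=|G|(\delta+1)$. So $\delta$ is an algebraic integer strictly between $|G|$ and $|G|+1$, and it is irrational.

The invertible summands of $X\overline X$ form a biprojection. By \cite{Bis}, $X\cong Z\overline W$ with $Z$ and $W$ irreducible and $d(Z)^2=|G|$. Now $W\overline W\subset\overline XX$ has dimension $\delta+1$. By irrationality, $W\overline W\cong1\oplus X$. Since $X\cong\overline X$, the choice $(Y_1,Y_2,Y_3,Y_4)=(W,Z,W,W)$ gives a compressed 2-shift $b$ with $e^\kappa=1+1/\delta$. That is,
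$$\Su(b)\Su(\F(b))=\delta^2+\delta .$$
Unitary categories of this type are known for small groups \cite{Izu,EG}. If they exist for arbitrarily large groups, as is conjectured, then the gap in Main Theorem \ref{main3}(3) is exactly optimal. The infinite family constructed in \cite{RW} is not unitary; see \cite{HLLPR} on the unitary problem.
\end{example}

\section{Applications to Kac Algebras and Groups}

The subfactor of a finite dimensional Kac algebra has depth 2. In that case $X\overline XX$ is a multiple of $X$, so $\gamma=\delta$. For the subfactor of a group $G$ and a subgroup $H$, each irreducible summand of $X\overline XX$ has dimension $\delta\dim\pi$ for an irreducible representation $\pi$ of $H$. So again $\gamma=\delta$. Main Theorem \ref{main3} then takes the following form.

\begin{corollary}
There is an absolute constant $c>0$ with the following property. Let $\mathscr{P}$ come from a finite dimensional Kac algebra, or from a finite group and a subgroup. Let $x$ be a 2-box with $\|x\|_2=1$, at distance $t$ from the set of bi-shifts of biprojections. Then
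$$H(|x|^2)+H(|\F(x)|^2)\geq2\log\delta+c\,t^2\log(e/t).$$
If $x$ is not a bi-shift of a biprojection, then $\Su(x)\Su(\F(x))\geq(1+c)\delta^2$.
\end{corollary}

For a finite group $G$, the bi-shifts of biprojections are the nonzero multiples of the functions $hg\mapsto\chi(h)$ on a coset $Hg$, extended by zero, where $\chi$ is a one dimensional representation of the subgroup $H$ \cite[Proposition 8.1]{JLW}. Put $\hat f(\pi)=|G|^{-1/2}\sum_gf(g)\pi(g)$. Every unit vector $f\in\ell^2(G)$ at distance $t$ from these functions satisfies
$$-\sum_g|f(g)|^2\log|f(g)|^2-\sum_{\pi}\dim\pi\,\operatorname{Tr}\big(|\hat f(\pi)|^2\log|\hat f(\pi)|^2\big)\geq\log|G|+c\,t^2\log(e/t),$$
where $\pi$ runs over the irreducible unitary representations of $G$. If $f$ is not one of these functions, then
$$|\operatorname{supp}f|\cdot\sum_\pi\dim\pi\,\operatorname{rank}\hat f(\pi)\geq(1+c)|G| .$$
The function $(1,-1,0)$ on $\mathbb{Z}/3$ has support product $4$. This shows that $c\leq1/3$, and that the bound $\delta^2+\delta$ requires a hypothesis on the size of the index.

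\end{document}
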